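\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rkd}{\operatorname{rk}_{\mathrm{disc}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}

\begin{document}

\title{Hyperbolic groups of prescribed real rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all integers $0\leq a\leq d$ with $d\geq 1$, we construct a word hyperbolic group for which the least real rank of a Lie group containing it is $a$, and the least real rank of a Lie group containing it discretely is $d$. These groups are Anosov and linear over $\Z$. In particular, no bound on the real rank accommodates all Anosov groups, and there is a convex cocompact subgroup of $\Sp(10,1)$ that does not embed in any compact Lie group.
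\end{abstract}

\section{Introduction}
\label{Section:introduction}

We study how large the real rank of a Lie group must be in order to contain a given word hyperbolic group. All Lie groups are assumed to have finitely many components, and the real rank of a Lie group is that of its Lie algebra modulo the radical. For a group $\Gamma$, set
\begin{align*}
\rk(\Gamma)&=\min\{\operatorname{rank}_{\R}L\mid \Gamma\text{ is isomorphic to a subgroup of }L\},\\
\rkd(\Gamma)&=\min\{\operatorname{rank}_{\R}L\mid \Gamma\text{ is isomorphic to a discrete subgroup of }L\}.
\end{align*}
There is no restriction on the dimension of $L$. Clearly $\rk(\Gamma)\leq\rkd(\Gamma)$, and $\rkd(\Gamma)\geq1$ if $\Gamma$ is not amenable.

Both numbers are small for the familiar linear hyperbolic groups. Convex cocompact groups in rank one have $\rkd\leq 1$. Uniform lattices in $\Sp(k,1)$, $k\geq 2$, embed in compact Lie groups by Galois conjugation. So do virtually special groups, as observed by Agol \cite{Agol}. All these groups have $\rk=0$. This leads to two questions:
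\begin{enumerate}[(I)]
\item Is $\rkd$ bounded on the class of hyperbolic groups that admit a faithful Anosov representation?
\item Does every hyperbolic group that is linear over $\R$ embed in a compact Lie group? If not, is $\rk$ at least bounded on these groups?
\end{enumerate}
We answer them in the negative, by showing that the two inequalities above are the only constraints.

\begin{Theorem}
\label{Theorem:main}
Let $0\leq a\leq d$ be integers with $d\geq1$. There is a torsion-free word hyperbolic group $\Gamma$, linear over $\Z$ and with a faithful Anosov representation into $\Sp(p,d)$ for some $p\geq d$, such that
\[
\rk(\Gamma')=a\qquad\text{and}\qquad \rkd(\Gamma')=d
\]
for every subgroup $\Gamma'\subset\Gamma$ of finite index.
\end{Theorem}

The lower bounds are attained by a single simple factor of the ambient group. Thus $\Gamma$ does not embed, even abstractly, in a product of simple Lie groups of real rank less than $a$. The case $a=d=1$ already gives something new:

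\begin{Corollary}
\label{Corollary:rankone}
There is a convex cocompact subgroup of $\Sp(10,1)$, linear over $\Z$, that has no faithful finite-dimensional unitary representation. It is not isomorphic to a subgroup of a lattice in any simple Lie group of real rank one.
\end{Corollary}

The closest earlier results concern $\rkd$. Tholozan and Tsouvalas \cite{TT} found linear hyperbolic groups with no discrete and faithful representation in rank one. Douba and Tsouvalas \cite{DoubaTsouvalas} found Anosov groups that do not embed discretely in any finite product of rank one groups. Like the nonlinear hyperbolic groups of Kapovich \cite{Kapovich} and of Canary, Stover and Tsouvalas \cite{CST}, those examples rest on the superrigidity of quaternionic or octonionic hyperbolic lattices, and so do ours. We are not aware of an earlier family of Anosov groups on which $\rkd$ is unbounded, nor of a hyperbolic subgroup of some $\GL_N(\R)$ known to have $\rk>0$.

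\medskip

The case $(a,d)=(0,1)$ of Theorem~\ref{Theorem:main} is realized by a torsion-free uniform lattice in $\Sp(2,1)$, and we exclude it from now on. Put $n=10(a+d-1)$. We shall define an arithmetic subgroup $G_\Z$ of
\[
G=G^+\times G^-=\Sp(n+1-d,d)\times\Sp(n+1-a,a)
\]
and a finite family of subgroups $G_I\cong\Sp(4,1)\times\Sp(5)$ of $G$. Let $\Lambda_I$ be the congruence subgroup of level $q$ in $G_I\cap G_\Z$, and let
\[
\Gamma_q\subset G_\Z
\]
be the group generated by all the $\Lambda_I$. Each $G_I$ has real rank one, but together these subgroups determine the Lie bracket of $G$. This gives the first step of the proof.

\begin{Proposition}
\label{Proposition:extension}
Let $q\geq 1$, let $\Gamma'\subset\Gamma_q$ have finite index, and let $L\subset\GL_N(\R)$ be a Zariski closed subgroup. For every homomorphism $\rho\colon\Gamma'\to L$ there is a continuous homomorphism $\alpha\colon G\to L$ that agrees with $\rho$ on a finite index subgroup of each $\Lambda_I$.
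\end{Proposition}

\begin{Remark}
We do not claim that $\alpha$ agrees with $\rho$ on a finite index subgroup of $\Gamma_q$, and this is not needed.
\end{Remark}

On the other hand, any \emph{two} of the $G_I$ lie in a common subgroup of real rank one. When $q$ is large, this makes $\Gamma_q$ look like a group of rank one on a very large scale, and we deduce:

\begin{Theorem}
\label{Theorem:Anosov}
For all sufficiently large $q$, the projection $\Gamma_q\to G^+$ is Anosov.
\end{Theorem}

The proof of Theorem~\ref{Theorem:Anosov} follows the local-to-global principle of Kapovich, Leeb and Porti \cite{KLP25}, which also underlies the combination theorem of \cite{DKL}; see \cite{DeyTsouvalas} for amalgams of Anosov groups. We prove the form of the principle that we need, a version of the avalanche principle of Goldstein and Schlag \cite{GoldsteinSchlag}. The use of deep congruence subgroups to control the relative position of totally geodesic subspaces is familiar from real hyperbolic geometry, see for instance \cite{BHW}. The gluing of Lie algebras in Proposition~\ref{Proposition:extension} is an elementary analogue of a Curtis--Tits presentation.

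\paragraph{Organization of the paper:}
Section~\ref{Section:unitary} collects the standard facts that we use. The groups $\Gamma_q$ are defined in Section~\ref{Section:groups}. Proposition~\ref{Proposition:extension} and the lower bounds on the rank are proved in Section~\ref{Section:representations}. In Section~\ref{Section:Anosov} we prove Theorem~\ref{Theorem:Anosov}, and then Theorem~\ref{Theorem:main} and Corollary~\ref{Corollary:rankone}.

\section{Quaternionic unitary groups}
\label{Section:unitary}

In this section we fix notation and state the results that we quote.

\subsection{Singular values and Anosov representations}

Let $\HH$ denote the Hamilton quaternions. We regard $\HH^m$ as a right vector space, with matrices acting on the left. The group $\Sp(p,d)$ is the isometry group of a Hermitian form of signature $(p,d)$ on $\HH^{p+d}$. It is connected and simply connected, its Lie algebra is simple, and its real rank is $\min(p,d)$.

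Fix a basis in which the form is diagonal with entries $\pm1$. Write
\[
\sigma_1(g)\geq\sigma_2(g)\geq\dots\geq\sigma_{p+d}(g)
\]
for the singular values of $g$ as a quaternionic matrix in this basis. Then $\sigma_1(g)=\|g\|$ is the operator norm, and $\|g^{-1}\|=\|g\|$ for $g\in\Sp(p,d)$. The product $\sigma_1\sigma_2$ is submultiplicative, because its square is the norm of the fourth exterior power of $g$ viewed as a complex matrix.

\begin{Definition}
\label{Def:Anosov}
Let $\Gamma$ be a finitely generated group, with word length $|\cdot|$. A representation $\rho\colon\Gamma\to\Sp(p,d)$ is \emph{Anosov} if there are $c,c'>0$ such that
\[
\log\frac{\sigma_1(\rho(\gamma))}{\sigma_2(\rho(\gamma))}\geq c|\gamma|-c'\qquad\text{for all }\gamma\in\Gamma.
\]
\end{Definition}

By \cite{KLP18,BPS}, this inequality implies that $\Gamma$ is word hyperbolic, and it is equivalent to the usual Anosov condition for the stabilizer of an isotropic line. The image of $\rho$ is then discrete. For $d=1$ the condition means that $\rho$ is convex cocompact.

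\subsection{Arithmetic subgroups and superrigidity}

Let $x\mapsto x'$ be the Galois involution of $\Z[\sqrt2]$, and let $\mathcal O$ be the ring of quaternions whose four coefficients lie in $\Z[\sqrt2]$. The map $x\mapsto(x,x')$ embeds $\mathcal O$ as a lattice in the algebra $\mathbf A=\HH\times\HH$. For a nonsingular symmetric $m\times m$ matrix $B$ over $\Z[\sqrt2]$, set
\[
G(B)=\{g\in\GL_m(\mathbf A)\mid g^*Bg=B\},\qquad G(B)_\Z=G(B)\cap\GL_m(\mathcal O).
\]
Thus $G(B)$ is the product of the quaternionic unitary groups of $B$ and $B'$. It is the group of real points of an almost $\Q$-simple, simply connected algebraic group over $\Q$, obtained by restriction of scalars. The subgroup $G(B)_\Z\subset \GL_{8m}(\Z)$ is arithmetic. It is discrete in $G(B)$ and projects injectively to each of the two factors.

\begin{Theorem}
\label{Theorem:superrigidity}
Assume that $B$ has signature $(k,1)$ with $k\geq1$, and that $B'$ is positive definite, so that $G(B)=\Sp(k,1)\times\Sp(k+1)$. Let $\Lambda\subset G(B)_\Z$ have finite index.
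\begin{enumerate}[(a)]
\item The group $\Lambda$ is cocompact and Zariski dense in $G(B)$.
\item If $k\geq2$, every homomorphism $\Lambda\to\GL_N(\R)$ agrees on a subgroup of finite index with an algebraic homomorphism $G(B)\to\GL_N(\R)$.
\end{enumerate}
\end{Theorem}

Assertion (a) is the compactness criterion for arithmetic groups \cite{BHC}, together with Borel's density theorem \cite{Borel}. Assertion (b) is the usual arithmetic form of the superrigidity theorems of Corlette \cite{Corlette} and of Gromov and Schoen \cite{GromovSchoen}; see \cite[Chapter~16]{Morris}. Notice that the compact factor $\Sp(k+1)$ is part of the statement. It will play an essential role.

\section{The groups $\Gamma_q$}
\label{Section:groups}

We now choose a Hermitian form that has large index, although its restriction to every coordinate subspace of small dimension has index at most one.

\subsection{The Hermitian form}

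For $c\in\R$, let $M_c$ be the $10\times10$ matrix with entries $c$ on the diagonal and $-1$ elsewhere. A principal submatrix of size $k$ has the eigenvalue $c-k+1$ once and the eigenvalue $c+1$ with multiplicity $k-1$. Therefore:
\begin{itemize}
\item $M_{10+\sqrt2}$ is positive definite;
\item $M_{10-\sqrt2}$ has signature $(9,1)$, and its principal submatrices of size at most $8$ are positive definite.
\end{itemize}
The Galois involution exchanges these two matrices. Let $B$ be the block diagonal matrix
\[
B=(-\sqrt2)\ \oplus\ M_{10-\sqrt2}^{\,\oplus(d-1)}\ \oplus\ M_{10+\sqrt2}^{\,\oplus a},
\]
of size $n+1$. Write $h(x,y)=x^*By$, and denote the standard basis by $e_0,e_1,\dots,e_n$, so that $h(e_0,e_0)=-\sqrt2$. The signature of $B$ is $(n+1-d,d)$ and that of $B'$ is $(n+1-a,a)$. We set
\[
G=G(B)=G^+\times G^-,\qquad G_\Z=G(B)_\Z .
\]
The real ranks of $G^+$ and $G^-$ are $d$ and $a$, respectively. For $g=(g^+,g^-)\in G$ we write
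\[
\sigma_i(g)=\sigma_i(g^+),\qquad \ell(g)=\log\max(\|g^+\|,\|g^-\|).
\]
The function $\ell\colon G\to[0,\infty)$ is proper and subadditive.

\subsection{Subgroups of rank one}

Let $f_0,\dots,f_n$ be the columns of the adjugate matrix of $B$. They form a basis with entries in $\Z[\sqrt2]$, and $h(e_i,f_j)=0$ for $i\neq j$. For $I\subset\{1,\dots,n\}$, write $I^c=\{1,\dots,n\}\setminus I$, and let $W_I$ be the span of $e_0$ and the $e_i$ with $i\in I$. Then $W_I^\perp$ is spanned by the $f_j$ with $j\in I^c$. Define
\[
G_I=\{g\in G\mid gf_j=f_j\text{ for all }j\in I^c\}.
\]
If $|I|\leq8$, then $B$ has signature $(|I|,1)$ on $W_I$, and $B'$ is positive definite there. In that case $W_I$ and $W_I^\perp$ are nondegenerate, $G_I$ is the unitary group of $W_I$, and
\begin{equation}
\label{eqn:GI}
G_I\cong\Sp(|I|,1)\times\Sp(|I|+1),
\end{equation}
with the first factor in $G^+$ and the second in $G^-$. So Theorem~\ref{Theorem:superrigidity} applies to $G_I\cap G_\Z$ when $1\leq|I|\leq8$.

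Let $\mathcal I$ be the set of subsets of $\{1,\dots,n\}$ with exactly four elements. For an integer $q\geq1$, let $G_\Z(q)$ be the group of elements of $G_\Z$ that are congruent to the identity modulo $q$.

\begin{Definition}
Set $\Lambda_I=G_I\cap G_\Z(q)$, and define
\[
\Gamma_q=\langle\,\Lambda_I\mid I\in\mathcal I\,\rangle,\qquad Y_q=\bigcup_{I\in\mathcal I}\Gamma_q\,G_I\ \subset\ G.
\]
\end{Definition}

Each $\Lambda_I$ with $I\in\mathcal I$ is a uniform lattice in the connected group $G_I$. Hence $\Gamma_q$ is finitely generated, $Y_q$ is path connected, and $\Gamma_q$ acts cocompactly on $Y_q$ by left multiplication.

\subsection{Nearby cosets}

The set $Y_q$ is a union of cosets of the groups $G_I$. The next lemma says that, for large $q$, two of these cosets either meet or are far apart.

\begin{Lemma}
\label{Lemma:nearby}
For every $R>0$ there is $q_0$ such that the following holds for $q\geq q_0$. If $I,J\in\mathcal I$, $x\in\Gamma_qG_I$, $y\in\Gamma_qG_J$ and $\ell(x^{-1}y)\leq R$, then $x^{-1}y\in G_IG_J$.
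\end{Lemma}

\begin{proof}
For each $I\in\mathcal I$, choose a compact set $K_I\subset G_I$ with $G_I=(G_I\cap G_\Z)K_I$. These sets do not depend on $q$. Write
\[
x=\gamma_1\lambda_1k_1,\qquad y=\gamma_2\lambda_2k_2,
\]
with $\gamma_1,\gamma_2\in\Gamma_q$, $\lambda_1\in G_I\cap G_\Z$, $\lambda_2\in G_J\cap G_\Z$, $k_1\in K_I$ and $k_2\in K_J$. The element
\[
u=\lambda_1^{-1}\gamma_1^{-1}\gamma_2\lambda_2=k_1(x^{-1}y)k_2^{-1}
\]
belongs to a finite subset of $G_\Z$ that depends on $R$ but not on $q$. It suffices to show that $u\in G_IG_J$.

We have $u\equiv\lambda_1^{-1}\lambda_2$ modulo $q$. Since $\lambda_1$ fixes $f_i$ for $i\in I^c$ and $\lambda_2$ fixes $f_j$ for $j\in J^c$, we get modulo $q$
\begin{align}
uf_j&\equiv f_j &&\text{for } j\in I^c\cap J^c,\label{eqn:cong1}\\
h(f_i,uf_j)&\equiv h(\lambda_1f_i,\lambda_2f_j)=h(f_i,f_j) &&\text{for } i\in I^c,\ j\in J^c.\label{eqn:cong2}
\end{align}
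There are only finitely many possibilities for $u$, so for large $q$ these congruences are equalities.

Define a linear map on $W_{I\cap J}^\perp$, which has the basis $\{f_j\mid j\in I^c\cup J^c\}$, by
\[
f_i\mapsto f_i\quad(i\in I^c),\qquad f_j\mapsto uf_j\quad(j\in J^c).
\]
It is well defined by \eqref{eqn:cong1}. It preserves $h$ by \eqref{eqn:cong2} and because $u$ is an isometry. As $W_{I\cap J}^\perp$ is nondegenerate, Witt's theorem, applied in each of the two factors, extends this map to an element $v\in G$. Then $v\in G_I$ and $v^{-1}u\in G_J$.
\end{proof}

\section{Representations of $\Gamma_q$}
\label{Section:representations}

In this section the level $q$ is arbitrary.

\subsection{Gluing Lie algebras}

The Lie algebra of $G$ is
\[
\mathfrak g=\{ZB\mid Z\in \mathrm{M}_{n+1}(\mathbf A),\ Z^*=-Z\}.
\]
For $0\leq i\leq j\leq n$, let $\mathfrak g_{ij}$ be the subspace on which $Z$ vanishes outside the entries $(i,j)$ and $(j,i)$. For $|I|\leq 8$, the Lie algebra $\mathfrak g_I$ of $G_I$ consists of the elements that annihilate $f_j$ for all $j\in I^c$. Since $Bf_j=(\det B)e_j$, we have
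\begin{equation}
\label{eqn:decomposition}
\mathfrak g=\bigoplus_{0\leq i\leq j\leq n}\mathfrak g_{ij},\qquad
\mathfrak g_I=\bigoplus_{\substack{i\leq j\\ i,j\in I\cup\{0\}}}\mathfrak g_{ij}.
\end{equation}
In particular, any two summands $\mathfrak g_{ij}$ and $\mathfrak g_{kl}$ lie in a common $\mathfrak g_I$ with $I\in\mathcal I$. This is the reason for taking subsets with four elements.

\begin{proof}[Proof of Proposition~\ref{Proposition:extension}]
For $I\in\mathcal I$, apply Theorem~\ref{Theorem:superrigidity}(b) to $\Lambda_I\cap\Gamma'$. We obtain an algebraic homomorphism $\alpha_I\colon G_I\to\GL_N(\R)$ that agrees with $\rho$ on a finite index subgroup of $\Lambda_I$. That subgroup is Zariski dense in $G_I$, so $\alpha_I$ takes values in $L$.

Suppose that $I,J\in\mathcal I$ are not disjoint. Both $\alpha_I$ and $\alpha_J$ agree with $\rho$ on a finite index subgroup of $G_{I\cap J}\cap G_\Z$. By Theorem~\ref{Theorem:superrigidity}(a),
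\begin{equation}
\label{eqn:agree}
\alpha_I=\alpha_J\quad\text{on }G_{I\cap J}.
\end{equation}
It follows that the restriction of the differential $d\alpha_I$ to $\mathfrak g_{ij}$ is the same for all $I\in\mathcal I$ with $\mathfrak g_{ij}\subset\mathfrak g_I$. Indeed, if two such sets intersect, this is \eqref{eqn:agree}. If they are disjoint, then $i=j=0$, and we compare them with a third element of $\mathcal I$ that meets both.

By \eqref{eqn:decomposition}, there is therefore a linear map $\varphi$ from $\mathfrak g$ to the Lie algebra of $L$ that restricts to $d\alpha_I$ on each $\mathfrak g_I$, $I\in\mathcal I$. Given $\xi\in\mathfrak g_{ij}$ and $\eta\in\mathfrak g_{kl}$, choose $I\in\mathcal I$ with $\xi,\eta\in\mathfrak g_I$. Then $[\xi,\eta]\in\mathfrak g_I$, and
\[
\varphi([\xi,\eta])=d\alpha_I([\xi,\eta])=[\varphi(\xi),\varphi(\eta)].
\]
By bilinearity, $\varphi$ is a homomorphism of Lie algebras. Since $G$ is simply connected, $\varphi$ integrates to a continuous homomorphism $\alpha\colon G\to L$. It restricts to $\alpha_I$ on the connected group $G_I$.
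\end{proof}

\subsection{Lower bounds for the rank}

Write $\mathfrak g^\pm$ for the Lie algebra of $G^\pm$.

\begin{Proposition}
\label{Proposition:lower}
Let $\Gamma'\subset\Gamma_q$ have finite index, and let $\rho\colon\Gamma'\to L$ be an injective homomorphism to a Lie group. Let $\mathfrak s_1,\dots,\mathfrak s_m$ be the simple ideals of the quotient of the Lie algebra of $L$ by its radical.
\begin{enumerate}[(a)]
\item Some $\mathfrak s_k$ contains a subalgebra isomorphic to $\mathfrak g^+$ or to $\mathfrak g^-$.
\item If $\rho(\Gamma')$ is discrete, then some $\mathfrak s_k$ contains a subalgebra isomorphic to $\mathfrak g^+$.
\end{enumerate}
\end{Proposition}

\begin{proof}
After passing to a subgroup of finite index, we may assume that $L$ is connected. The adjoint action gives a homomorphism
\[
\pi\colon L\to\operatorname{Aut}(\mathfrak s_1)\times\dots\times\operatorname{Aut}(\mathfrak s_m)
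\]
onto the identity component of the target. Its kernel is solvable, being an extension of a discrete abelian group by the radical of $L$. The target is a real algebraic group with Lie algebra $\mathfrak s_1\oplus\dots\oplus\mathfrak s_m$. Let $\alpha$ be the homomorphism that Proposition~\ref{Proposition:extension} associates with $\pi\circ\rho$. Fix $I\in\mathcal I$ and a finite index subgroup $\Lambda\subset\Lambda_I\cap\Gamma'$ on which $\alpha=\pi\circ\rho$. The group $\Lambda$ is a lattice in $G_I$, so it is not amenable.

(a) If $\alpha$ were trivial, then $\rho$ would embed $\Lambda$ in the solvable group $\ker\pi$. So $d\alpha$ has a nonzero component $\mathfrak g^+\to\mathfrak s_k$ or $\mathfrak g^-\to\mathfrak s_k$. This component is injective, because $\mathfrak g^+$ and $\mathfrak g^-$ are simple.

(b) Suppose that $\alpha$ is trivial on $G^+$. Then $\alpha(G_I)$ is compact, by \eqref{eqn:GI}. Hence $\pi^{-1}(\alpha(G_I))$ is a closed amenable subgroup of $L$. It contains $\rho(\Lambda)$ as a discrete subgroup, so $\Lambda$ is amenable, a contradiction. Thus some component $\mathfrak g^+\to\mathfrak s_k$ of $d\alpha$ is nonzero, hence injective.
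\end{proof}

\section{The Anosov property}
\label{Section:Anosov}

In this section we prove Theorem~\ref{Theorem:Anosov}. We first obtain estimates for two intersecting cosets, with a constant that does not depend on $q$. We then pass from these local estimates to a global one.

\subsection{Two intersecting cosets}

\begin{Lemma}
\label{Lemma:local}
There is a constant $C>0$ such that, for all $I,J\in\mathcal I$ and $g\in G_IG_J$:
\begin{enumerate}[(a)]
\item $\sigma_1(g)\geq e^{\ell(g)-C}$ and $\sigma_2(g)\leq e^C$;
\item for every $k\geq1$ there are $b_0,\dots,b_k\in G_I\cup gG_J$ with $b_0=1$, $b_k=g$ and
\[
\ell(b_{i-1}^{-1}b_i)\leq\frac{\ell(g)}{k}+C\qquad\text{for }1\leq i\leq k.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
There are finitely many pairs $(I,J)$, so we may fix one. Put $S=I\cup J$. Then $|S|\leq8$, and $G_S$ contains $G_I$, $G_J$ and $g$. By \eqref{eqn:GI}, the first factor of $G_S$ acts on the quaternionic hyperbolic space $X_S$ of negative lines in $W_S$. We normalize its curvature to lie in $[-4,-1]$, and take $o=[e_0]$ as base point. The orbits $X_I=G_I\,o$ and $X_J=G_J\,o$ are totally geodesic subspaces of $X_S$.

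Let $b\in G_S$ and $t=\operatorname{dist}(o,bo)$. By the Cartan decomposition, $b=k_1a_tk_2$, where $k_1$ and $k_2$ lie in the compact stabilizer of $o$ in $G_S$. Here $a_t\in G^+$ is diagonal in a fixed basis, with entries $e^t,1,\dots,1,e^{-t}$. Hence there is $C_1>0$ such that
\begin{equation}
\label{eqn:Cartan}
|\ell(b)-t|\leq C_1,\qquad|\log\sigma_1(b)-t|\leq C_1,\qquad\sigma_2(b)\leq e^{C_1}
\end{equation}
for all $b\in G_S$. This proves (a) for any $C\geq2C_1$.

For (b), write $g=uv$ with $u\in G_I$ and $v\in G_J$. The point $uo$ lies in $X_I$ and in $gX_J=uX_J$. So the segments $[o,uo]$ and $[uo,go]$ are contained in
\[
X_I\cup gX_J=(G_I\cup gG_J)\,o .
\]
Triangles in $X_S$ are $\delta$-thin for some $\delta$, so $[o,go]$ lies within distance $\delta$ of this set. Divide $[o,go]$ into $k$ equal parts. Choose $b_i\in G_I\cup gG_J$ such that $b_io$ is within $\delta$ of the $i$-th point of the subdivision, with $b_0=1$ and $b_k=g$. By \eqref{eqn:Cartan},
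\[
\ell(b_{i-1}^{-1}b_i)\leq\frac{\operatorname{dist}(o,go)}{k}+2\delta+C_1\leq\frac{\ell(g)}{k}+2\delta+2C_1 .
\]
So $C=2\delta+2C_1$ works.
\end{proof}

\subsection{Products of matrices}

\begin{Lemma}
\label{Lemma:avalanche}
Let $\kappa,\mu>0$ satisfy $\kappa^2\geq12\mu$. Let $A_1,\dots,A_m$ be invertible quaternionic matrices such that
\[
\|A_1\|\geq\kappa,\qquad\|A_jA_{j+1}\|\geq\kappa\|A_j\|\quad\text{for }j<m,\qquad\sigma_2(A_i)\,\|A_j\|\leq\mu\quad\text{for all }i,j.
\]
Then $A=A_1\cdots A_m$ satisfies $\sigma_1(A)/\sigma_2(A)\geq3^m$.
\end{Lemma}

\begin{proof}
We first show that any three square matrices $D,E,F$ with $E\neq0$ satisfy
\begin{equation}
\label{eqn:three}
\|DEF\|\geq\frac{\|DE\|\,\|EF\|}{\|E\|}-3\,\sigma_2(E)\,\|D\|\,\|F\|.
\end{equation}
Put $s=\sigma_2(E)$. The singular value decomposition gives a matrix $P$ of rank one with $\|P\|=\|E\|$ and $\|E-P\|=s$. Since $P$ has rank one, $\|DP\|\,\|PF\|=\|P\|\,\|DPF\|$. Therefore
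\begin{align*}
\|DE\|\,\|EF\|&\leq\|DP\|\,\|PF\|+2s\,\|D\|\,\|E\|\,\|F\|\\
&=\|E\|\bigl(\|DPF\|+2s\,\|D\|\,\|F\|\bigr)\leq\|E\|\bigl(\|DEF\|+3s\,\|D\|\,\|F\|\bigr),
\end{align*}
which is \eqref{eqn:three}.

Let $N_0=1$ and $N_j=\|A_1\cdots A_j\|$. We claim that $N_j\geq\frac{\kappa}{2}N_{j-1}$ for $1\leq j\leq m$. This holds for $j=1$. If it holds for some $j<m$, apply \eqref{eqn:three} with $D=A_1\cdots A_{j-1}$, $E=A_j$ and $F=A_{j+1}$:
\[
N_{j+1}\geq\kappa N_j-3\mu N_{j-1}\geq\Bigl(\kappa-\frac{6\mu}{\kappa}\Bigr)N_j\geq\frac{\kappa}{2}N_j .
\]
Thus $\sigma_1(A)\geq(\kappa/2)^m$. By submultiplicativity, $\sigma_1(A)\sigma_2(A)\leq\mu^m$. Hence
\[
\frac{\sigma_1(A)}{\sigma_2(A)}\geq\Bigl(\frac{\kappa^2}{4\mu}\Bigr)^m\geq3^m.\qedhere
\]
\end{proof}

\subsection{Shortest chains}

\begin{proof}[Proof of Theorem~\ref{Theorem:Anosov}]
Let $C$ be the constant of Lemma~\ref{Lemma:local}, and put $T=9C+2$. Take $q$ so large that Lemma~\ref{Lemma:nearby} holds with $R=8T$.

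A \emph{chain} is a sequence $x_0,\dots,x_N$ in $Y_q$ with $\ell(x_{i-1}^{-1}x_i)\leq T$ for all $i$. Let $\gamma\in\Gamma_q$. Since $Y_q$ is path connected, there is a chain from $x_0=1$ to $x_N=\gamma$. Choose one with $N$ minimal.

We first compare $N$ with the word length. There is a compact set $K\subset G$, containing $1$, with $Y_q\subset\Gamma_qK$. Write $x_i=\gamma_ik_i$ with $\gamma_i\in\Gamma_q$ and $k_i\in K$, where $\gamma_0=1$ and $\gamma_N=\gamma$. The elements $\gamma_{i-1}^{-1}\gamma_i$ lie in a fixed compact subset of $G$, hence in a fixed finite subset of $\Gamma_q$. So there is a constant $C_2>0$, independent of $\gamma$, such that
\begin{equation}
\label{eqn:word}
|\gamma|\leq C_2N.
\end{equation}

Next consider $k$ consecutive steps of the chain, where $2\leq k\leq8$, and put $g=x_i^{-1}x_{i+k}$. Then $\ell(g)\leq kT\leq R$. Choose $I,J\in\mathcal I$ with $x_i\in\Gamma_qG_I$ and $x_{i+k}\in\Gamma_qG_J$. By Lemma~\ref{Lemma:nearby}, $g\in G_IG_J$. We claim that
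\[
\ell(g)>(k-1)(T-C).
\]
Otherwise, apply Lemma~\ref{Lemma:local}(b) with $k-1$ in place of $k$. The points $x_ib_0,\dots,x_ib_{k-1}$ lie in $x_iG_I\cup x_{i+k}G_J\subset Y_q$. They form a chain from $x_i$ to $x_{i+k}$ with only $k-1$ steps, which contradicts the minimality of $N$. The claim and Lemma~\ref{Lemma:local}(a) give
\begin{equation}
\label{eqn:window}
e^{(k-1)T-kC}\leq\sigma_1(g)\leq e^{kT},\qquad\sigma_2(g)\leq e^C.
\end{equation}

Now let $m=\lfloor N/4\rfloor$. For $1\leq j\leq m$, let $A_j$ be the $G^+$-component of $x_{4j-4}^{-1}x_{4j}$. By \eqref{eqn:window} with $k=4$ and $k=8$,
\[
e^{3T-4C}\leq\|A_j\|\leq e^{4T},\qquad\sigma_2(A_j)\leq e^C,\qquad\|A_jA_{j+1}\|\geq e^{7T-8C}.
\]
So Lemma~\ref{Lemma:avalanche} applies with $\kappa=e^{3T-8C}$ and $\mu=e^{4T+C}$, because
\[
\kappa^2/\mu=e^{2T-17C}=e^{C+4}>12 .
\]
We obtain $\sigma_1(x_{4m})/\sigma_2(x_{4m})\geq3^m$, which also holds trivially when $m=0$. Finally, $\ell(x_{4m}^{-1}\gamma)\leq3T$, so each singular value of $\gamma$ differs from the corresponding one of $x_{4m}$ by a factor of at most $e^{3T}$. Together with \eqref{eqn:word}, this yields
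\[
\log\frac{\sigma_1(\gamma)}{\sigma_2(\gamma)}\geq m\log3-6T\geq\frac{\log3}{4C_2}\,|\gamma|-\log3-6T .
\]
This is the inequality of Definition~\ref{Def:Anosov}.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{Theorem:main}]
Take $\Gamma=\Gamma_q$, with $q\geq3$ as in Theorem~\ref{Theorem:Anosov}. It is contained in the principal congruence subgroup of level $q$ of $\GL_{8(n+1)}(\Z)$, so it is torsion-free. Its projection to $G^+=\Sp(n+1-d,d)$ is injective and Anosov. In particular $\Gamma$ is word hyperbolic, and $\rkd(\Gamma')\leq d$ for every subgroup $\Gamma'$. The projection to $G^-$ is injective as well, so $\rk(\Gamma')\leq a$.

The real rank of a semisimple subalgebra of a semisimple Lie algebra is at most that of the ambient algebra. Since $a\leq d$, Proposition~\ref{Proposition:lower} gives $\rk(\Gamma')\geq a$ and $\rkd(\Gamma')\geq d$ whenever $\Gamma'$ has finite index.
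\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary:rankone}]
Take $a=d=1$, so that $n=10$ and $G^+\cong G^-\cong\Sp(10,1)$. The group $\Gamma$ just constructed is convex cocompact in $G^+$. As $\rk(\Gamma)=1$, it does not embed in a compact Lie group.

Suppose that $\Gamma$ embeds in a lattice of a simple Lie group of real rank one. By Proposition~\ref{Proposition:lower}, the Lie algebra of that group contains $\mathfrak{sp}(10,1)$. So it is not $\mathfrak{so}(k,1)$ or $\mathfrak{su}(k,1)$, and the lattice is arithmetic by \cite{Corlette,GromovSchoen}. We thus obtain a finite index subgroup $\Gamma'\subset\Gamma$ and an injective homomorphism $\rho\colon\Gamma'\to\mathbf L(\Q)$, where $\mathbf L$ is a semisimple $\Q$-group and $\mathbf L(\R)$ has real rank one.

Let $\alpha\colon G\to\mathbf L(\R)$ be given by Proposition~\ref{Proposition:extension}, and fix $I\in\mathcal I$. The algebraic homomorphism $\alpha_I=\alpha|_{G_I}$ is nontrivial. It is defined over $\Q$, because it maps a Zariski dense set of rational points to rational points. Since $G_I$ is almost $\Q$-simple, the kernel of $\alpha_I$ is finite. By \eqref{eqn:GI}, $\alpha$ is then nontrivial on both $G^+$ and $G^-$. So $d\alpha$ is injective and $\mathbf L(\R)$ has real rank at least two, a contradiction.
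\end{proof}

\end{document}
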